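\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\code}{\mathsf{code}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\lE}{\mathsf{E}}
\newcommand{\NE}{\mathrm{NEXP}^{\mathrm{NP}}}

\begin{document}

\title{Shares in Concurrent Separation Logic:\\ The Limits of Tool Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no model of fractional shares with the standard cross-split property can be disjoint,
support multiplication, and have a decidable satisfiability problem. The question was open even for
the tree shares of Dockins \emph{et al.}; our proof uses only the axioms, so redesigning the model
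cannot help. We then determine how much multiplication by constants a complete solver for tree
shares can afford. Satisfiability is PSPACE-complete with constants on the right, $\NE$-complete
with constants on the left, and undecidable with both. Implication, which was known to be decidable
with constants on the right, is undecidable with constants on the left.
\end{abstract}

\section{Introduction}

When several threads read the same memory, a proof in concurrent separation logic gives each of them
a \emph{share} of it \cite{boyland,bornat}. Synchronization moves shares between threads, and an
automatic verifier has to check the accounting. Hobor and Gherghina met this problem when they
automated their logic for barriers \cite{HG}. They built a sound but incomplete solver for the
\emph{tree shares} of Dockins \emph{et al.} \cite{DHA}, and listed its incompleteness among the
limitations of their tool.

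Three things are wanted from a share model. The first is \emph{disjointness}: a nonempty share must
not join with itself. Otherwise the usual definition of a partially-owned tree also admits DAGs
\cite{bornat,parkinson}. The second is \emph{multiplication}. A thread that holds the fraction $a$
of a resource containing the share $b$ of some cell should own $a\otimes b$ of that cell. This is
what allows an arbitrary predicate to be divided among threads \cite{LH}. The third is a
\emph{decision procedure}.

The real numbers in $[0,1]$ lack only the first. Tree shares have the first two, and their theory is
decidable if multiplication is left out \cite{LGH,LHL16}. Satisfiability is also decidable if
multiplication is kept and the join $\oplus$ is left out \cite{LHL16}. Can we have all three at
once? Le, Hobor, and Lin left this open for tree shares \cite{LHL18}, and even a negative answer
there would leave room for a better model.

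We show that there is no better model. The main idea is that multiplication supplies infinitely many
pieces of the full share, and disjointness lets us use them as memory cells. One equation
$p\otimes y=y\otimes p$ arranges the cells in a grid. A finite computation can be written on this
grid in every model, and a computation can be read back from a solution in any model.

\paragraph{Contributions.}
\begin{enumerate}[(1)]
\item We prove that satisfiability is undecidable in every share model obeying the axioms of
  \S\ref{sec:models}. No algorithm even separates the formulae satisfiable in all such models from
  those satisfiable in none (Theorem~\ref{thm:main}).
\item We prove that for tree shares, multiplication by constants is already enough for
  undecidability (Theorem~\ref{thm:both}).
\item We give optimal decision procedures for satisfiability when the constants are kept on one side
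  (Theorems~\ref{thm:right} and~\ref{thm:left}).
\item We prove that constants on the left make implication undecidable (Theorem~\ref{thm:impl}).
\end{enumerate}

\paragraph{Relation to Previously Published Work.} The table gives the resulting picture for tree
shares, with $c$ ranging over constants and the new entries in bold. These entries answer the
questions in \cite{LHL18} about existential and first-order theories that combine the Boolean
operations with multiplication.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Products allowed & Satisfiability & Implication\\
\hline
none & NP-complete \cite{LHL18} & decidable \cite{LHL16}\\
$X\otimes c$ & \textbf{PSPACE-complete} & decidable \cite{LHL16}\\
$c\otimes X$ & $\mathbf{NEXP^{NP}}$\textbf{-complete} & \textbf{undecidable}\\
$X\otimes c$ and $c\otimes X$ & \textbf{undecidable} & \textbf{undecidable}\\
$X\otimes Y$ & \textbf{undecidable} & \textbf{undecidable}\\
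\hline
\end{tabular}
\end{center}

\section{Share Models, Tree Shares, and Queries}

\subsection{Share Models}\label{sec:models}

A \emph{scaling share model} is a set with an empty share $\circ$, a full share $\bullet$, a partial
operation $\oplus$, and a total operation $\otimes$, such that:
\begin{center}
\begin{tabular}{ll}
Join: & $\oplus$ is commutative and associative, with unit $\circ$\\
Disjointness: & if $a\oplus a$ is defined then $a=\circ$\\
Cross-split: & if $a\oplus b=c\oplus d$ then there are $e_1,\dots,e_4$ with\\
 & $a=e_1\oplus e_2$, \ $b=e_3\oplus e_4$, \ $c=e_1\oplus e_3$, \ $d=e_2\oplus e_4$\\
Splitting: & $\bullet=p\oplus q$ for some $p,q\neq\circ$\\
Product: & $\otimes$ is associative, with unit $\bullet$\\
Scaling: & if $b\oplus c=d$ then $(a\otimes b)\oplus(a\otimes c)=a\otimes d$\\
Positivity: & if $a,b\neq\circ$ then $a\otimes b\neq\circ$
\end{tabular}
\end{center}
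In the Join laws, one side is defined exactly when the other is. These properties come from Dockins
\emph{et al.} \cite{DHA}. The last three say that fractions of fractions compose, that taking a
fraction respects separation, and that a nonempty fraction of a readable cell is readable. We need
no cancellation laws.

We write $a\le b$ when $a\oplus a'=b$ for some $a'$. This relation is reflexive and transitive. We
often write $ab$ for $a\otimes b$.

\begin{lemma}\label{lem:basic}
In every scaling share model:
\begin{enumerate}[(a)]
\item if $r\le a$, $r\le b$, and $a\oplus b$ is defined, then $r=\circ$;
\item $a\otimes\circ=\circ$, and $b\le c$ implies $ab\le ac$;
\item if $\circ\neq r\le a_1\oplus\dots\oplus a_n$, then there are $i$ and $r'\neq\circ$ with
  $r'\le r$ and $r'\le a_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $r\oplus r$ is a subsum of $a\oplus b$ and so is defined. For (b), apply Scaling to
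$\circ\oplus\circ=\circ$ and use Disjointness; then apply Scaling to $b\oplus b'=c$. For (c), the
case $n=0$ is excluded by (a). Otherwise Cross-split writes $r$ as the join of a share below $a_1$
and a share below $a_2\oplus\dots\oplus a_n$. One of the two is nonempty, and we use induction.
\end{proof}

\subsection{Tree Shares}

A tree share is a finite binary tree with leaves $\circ$ and $\bullet$ in which no two sibling
leaves are equal. We identify it with the set of infinite branches $x\in\{0,1\}^\omega$ that pass
through a black leaf. Thus the tree shares are the sets of branches whose membership depends on
boundedly many bits. They form a Boolean algebra, and $\oplus$ is disjoint union.

We write $[K]$ for the set of branches with a prefix in the finite set of words $K$, and $[u]$ for
$[\{u\}]$. The set of addresses of the black leaves of $X$ is $\code(X)$. It consists of the
prefix-minimal words $u$ with $[u]\subseteq X$. Multiplication, written $\bowtie$ in
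\cite{DHA,LHL18}, plants a copy of $Y$ at each black leaf of $X$:
\[ X\otimes Y=\{ux \mid u\in\code(X),\ x\in Y\}. \]
This is a scaling share model \cite{DHA}. The subtree of $X$ at $u$ is $X/u=\{x\mid ux\in X\}$. The
tree with subtrees $X_0$ and $X_1$ is $\pair{X_0}{X_1}=([0]\otimes X_0)\oplus([1]\otimes X_1)$.

\begin{lemma}\label{lem:code}
Let $K$ be a finite prefix-free set of words. Then $K=\code([K])$ if either (a) no word of $K$ ends
in $1$, or (b) $K$ and $\code([K])$ have the same size.
\end{lemma}
\begin{proof}
Each word of $K$ extends exactly one $v\in\code([K])$, and the sets $[u]$ for the extensions
$u\in K$ of $v$ partition $[v]$. Under (a), the extension that covers $v1^\omega$ must be $v$
itself. Under (b), each $v$ has only one extension, which must again be $v$.
\end{proof}

\subsection{Queries}\label{sec:queries}

A \emph{formula} is a Boolean combination of equations between terms built from variables,
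constants, $\oplus$, and $\otimes$. An equation with an undefined side is false. In a general model
the constants are $\circ$ and $\bullet$; for tree shares they are arbitrary trees, written out in
full. Following \cite{HG}, we consider two queries:
\begin{enumerate}[(1)]
\item (SAT) Is a given formula $\phi$ satisfiable?
\item (IMPL) Does $\phi_1$ entail $\exists\bar v.\,\phi_2$?
\end{enumerate}
IMPL is the truth problem for $\forall\exists$ sentences, and it is undecidable whenever SAT
is.\footnote{The solver of \cite{HG} has no negation, and its variables range over nonempty shares.
This does not affect decidability for tree shares. One splits into cases according to which
variables are empty, and expresses $X\neq Y$ by naming their nonempty symmetric difference.}

For tree shares we use the Boolean operations freely. Given $X$ and $Y$, the equations
$X=Z\oplus X'$, $Y=Z\oplus Y'$, and $W=X\oplus Y'$ have exactly one solution, and in it $Z=X\cap Y$
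and $W=X\cup Y$. Likewise $X\oplus Z=\bullet$ defines the complement, and $[u]\otimes Z=X\cap[u]$
defines $X/u$. Since the values of the extra variables exist and are unique, they can be added to the
innermost quantifier block.

The \emph{right fragment} allows only products $t\otimes c$ with $c$ constant, and the \emph{left
fragment} only products $c\otimes t$. By naming subterms and guessing which equations hold, SAT
reduces in nondeterministic polynomial time to solving a \emph{system}. This is a conjunction of
Boolean equations whose only constants are $\circ$ and $\bullet$, product equations $Z=X\otimes c$
(respectively $Z=c\otimes X$), and disequations $Z\neq\circ$.

\section{Example}\label{sec:example}

Fix nonempty shares with $p\oplus q=\bullet$. Imagine a thread that starts with the full share and
serves a sequence of readers. Each time, it gives away the fraction $q$ of what it holds and keeps
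the fraction $p$. Reader $k$ receives $z_k=p^kq$. Scaling gives $p^k=z_k\oplus p^{k+1}$, so
\begin{equation}\label{eq:cells}
z_0\oplus z_1\oplus\dots\oplus z_{k-1}\oplus p^k=\bullet .
\end{equation}
Now list the readers in rows of length $m$, here with $m=3$:
\[
\begin{array}{ccc}
z_6&z_7&z_8\\ z_3&z_4&z_5\\ z_0&z_1&z_2
\end{array}
\]
By \eqref{eq:cells}, any finite set of cells can be stored in one share. Multiplying that share by
$p$ advances all of its cells by one place, and multiplying it by $y=p^m$ moves them up one row. For
instance, $y\otimes(z_0\oplus z_4)=z_3\oplus z_7$.

A formula has no evident way to say that $y$ is a power of $p$, or that a variable holds a set of
whole cells. In an unfamiliar model a solution may look nothing like the picture. We will see that
it is enough to require $py=yp$.

\section{Undecidability in Every Share Model}\label{sec:main}

\subsection{Tilings}

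A \emph{tile system} consists of a finite set $D$, a seed $d_0\in D$, and partial functions $H$ and
$V$ from $D$ to subsets of $D$. A \emph{tiling} is a partial function $t$ from $\mathbb N^2$ to $D$
with $t(0,0)=d_0$ that meets the following \emph{demands} whenever $t(i,j)=d$:
\begin{itemize}
\item if $H(d)$ is defined, then $t(i+1,j)$ is defined and lies in $H(d)$;
\item if $V(d)$ is defined, then $t(i,j+1)$ is defined and lies in $V(d)$.
\end{itemize}
Two sets are \emph{recursively inseparable} if no decidable set contains the first and avoids the
second. The following lemma is a variant of the classical tableau construction \cite{buchi}.

\begin{lemma}\label{lem:tiles}
The tile systems that have a tiling with finite domain are recursively inseparable from those that
have no tiling.
\end{lemma}
\begin{proof}
The deterministic Turing machines that accept the blank tape are recursively inseparable from those
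that reject it. We may assume that a machine starts at cell $0$ in a nonhalting state, never moves
left of cell $0$, and accepts only there. The \emph{content} of a cell is its symbol, together with
the state if the head is on it. The next content of a cell is a function $F(l,c,r)$ of the contents
of the cell and its neighbors, where $\#$ stands for a missing neighbor.

A tile is a tuple $(l,c,r,f,e)$ with $c\neq\#$, where the bits $f$ and $e$ mark the first and last
rows. We require that:
\begin{enumerate}[(1)]
\item $c$ does not carry the rejecting state, and carries no head if $r=\#$;
\item if $f=1$ and $l\neq\#$, then $c$ is a blank without the head;
\item if $e=1$ and $l=\#$, then $c$ carries the accepting state.
\end{enumerate}
The seed is $(\#,c_0,\text{blank},1,0)$, where $c_0$ is the initial content of cell $0$. The set
$H(l,c,r,f,e)$ is defined when $r\neq\#$, and consists of all tiles $(c,r,r',f,e)$. The set
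$V(l,c,r,f,e)$ is defined when $e=0$. It consists of all tiles $(l',F(l,c,r),r',0,e')$ such that
$l'=\#$ iff $l=\#$, and $r'=\#$ iff $r=\#$.

If the machine accepts in $n$ steps, the first $n+2$ cells of its configurations give a finite
tiling. Suppose that it rejects and that a tiling exists. Following $H$ from the origin gives a row
of some width $w\le\infty$ that spells the initial configuration. Assume that the first $w$ tiles of
row $j$ spell configuration $j$ and include the head, that the first has $l=\#$, and that $r=\#$
holds exactly at the last, if there is one. By $H$ their entries $l$ and $r$ are correct and their
bits $e$ agree. By (3) we have $e=0$, and by (1) the head is not in the last cell. So $V$ forces the
same situation in row $j+1$. At the rejecting configuration this contradicts (1).
\end{proof}

\subsection{The Reduction}

Given a tile system, let $\Phi$ be the following conjunction. Its variables are $p$, $q$, $y$, one
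$U_d$ for each tile, and one fresh variable for each $\le$.
\[
\begin{array}{c}
p,q,y\neq\circ \qquad p\oplus q=\bullet \qquad py=yp \qquad
\displaystyle\bigoplus_{d\in D}U_d\le\bullet \qquad q\le U_{d_0}\\[14pt]
p\,U_d\le\displaystyle\bigoplus_{e\in H(d)}U_e\quad(H(d)\text{ defined})\qquad\quad
y\,U_d\le\displaystyle\bigoplus_{e\in V(d)}U_e\quad(V(d)\text{ defined})
\end{array}
\]

\begin{theorem}\label{thm:main}
The formulae satisfiable in every scaling share model are recursively inseparable from those
satisfiable in none. In particular, SAT and IMPL are undecidable in each scaling share model.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tiles} it suffices to prove two claims.

\emph{A finite tiling gives a solution in every model.} Let the domain of $t$ lie in $[0,m)^2$. Take
$p$ and $q$ from Splitting, and put
\[ y=p^m,\qquad U_d=\bigoplus_{t(i,j)=d} z_{i+mj}, \]
with $z_k$ as in \S\ref{sec:example}. Positivity gives $y\neq\circ$. Distinct cells have distinct
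indices, so by \eqref{eq:cells} the join of all the $U_d$ is defined and lies below $\bullet$. Also
$q=z_0\le U_{d_0}$. By Scaling, $pU_d$ is the join of the shares $z_{(i+1)+mj}$ with $t(i,j)=d$. If
$H(d)$ is defined, these are among the summands of $\bigoplus_{e\in H(d)}U_e$. The argument for $y$
and $V$ is the same.

\emph{A solution in any model gives a tiling.} By K\"onig's lemma it is enough to find, for each
$N$, a partial function on $[0,N]^2$ that has the seed at the origin and meets all demands within
that square. For $0\le i,j\le N$ let
\[ g_{i,j}=p^{N-i}\,y^{N-j}. \]
Since $p$ and $y$ commute, $g_{i,j}=g_{i+1,j}\,p$ for $i<N$, and $g_{i,j}=g_{i,j+1}\,y$ for $j<N$.
By Positivity, $g_{0,0}\,q\neq\circ$. Among the nonempty shares $r\le g_{0,0}\,q$, choose one for
which the finite set
\[ I(r)=\{(i,j,d)\mid r\le g_{i,j}\,U_d\} \]
is as large as possible. Put $t(i,j)=d$ when $(i,j,d)\in I(r)$.

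If $d\neq e$ then $g_{i,j}U_d\oplus g_{i,j}U_e$ is defined, so $t$ is a partial function by
Lemma~\ref{lem:basic}(a). From $q\le U_{d_0}$ we get $t(0,0)=d_0$. Suppose that $t(i,j)=d$, that
$i<N$, and that $H(d)$ is defined. Then
\[ r\ \le\ g_{i,j}\,U_d\ =\ g_{i+1,j}\,(p\,U_d)\ \le\ \bigoplus_{e\in H(d)} g_{i+1,j}\,U_e . \]
By Lemma~\ref{lem:basic}(c), some nonempty $r'\le r$ has $(i+1,j,e)\in I(r')$ with $e\in H(d)$. But
$I(r')\supseteq I(r)$, so the two sets are equal by the choice of $r$. Hence $t(i+1,j)=e$. The
vertical demands are met in the same way.
\end{proof}

A verifier that admits such constraints faces $\Phi$ in the entailment
$\mathsf{emp}\wedge\Phi\vdash\mathsf{False}$, so no inductive predicates are needed for trouble to
arise. Nor is it enough to ask only for those facts that follow from the axioms.

\begin{corollary}
If a terminating procedure for proving unsatisfiability is sound for at least one scaling share
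model, then it fails to refute some formula that is unsatisfiable in all of them.
\end{corollary}
\begin{proof}
Otherwise the formulae it does not refute would form a decidable separating set.
\end{proof}

The theorem fails if we drop Disjointness, since the real interval $[0,1]$ is decidable by Tarski's
theorem. It fails without Splitting, because of the model $\{\circ,\bullet\}$. It also fails without
Positivity, since we may take tree shares with $\cap$ as the product.

\section{Constants on Both Sides}

With numerical shares, a common remedy for nonlinear constraints is to multiply only by constants.
For tree shares, which are the subject of the rest of the paper, this is not enough.

\begin{theorem}\label{thm:both}
SAT is undecidable for tree shares even if every product has a constant factor.
\end{theorem}
\begin{proof}
Take a tile system and add a symbol $\square$ with no demands, which stands for an untiled cell. A
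\emph{block} is a word $1^k0$; identify the symbols with distinct blocks. A triple of symbols
$(a,b,c)$ is \emph{legal} if $b\in H(a)$ whenever $H(a)$ is defined, and $c\in V(a)$ whenever $V(a)$
is defined. Take a variable $X_{abc}$ for each legal triple. We require that some $X_{d_0bc}$ be
nonempty, and that
\begin{equation}\label{eq:queue}
\bigoplus_{(a,b,c)} [ab]\otimes X_{abc}\ =\ \bigoplus_{(a,b,c)} [b]\otimes X_{abc}\otimes[c].
\end{equation}

Suppose that $t$ is a tiling with domain in $[0,m)^2$, where $m\ge2$. For $0\le i,j<m$ let
$s_{i+mj}$ be $t(i,j)$, or $\square$ if that is undefined, and extend $s$ with period $m^2$. Every
triple $(s_n,s_{n+1},s_{n+m})$ is legal. Consider the graph on sequences of $m$ symbols with an edge
$abu\to buc$ for each legal $(a,b,c)$. The windows of $s$ form a closed walk in it, so some simple
cycle passes through $s_0\cdots s_{m-1}$. Let $K_{abc}$ be the set of words $u$ such that
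$abu\to buc$ is on this cycle. Any set of words with a common number of blocks is prefix-free, so
$X_{abc}=[K_{abc}]$ has code $K_{abc}$ by Lemma~\ref{lem:code}(a). Each side of \eqref{eq:queue} now
lists every vertex of the cycle once, and we have a solution.

Conversely, take any solution. Let $\Lambda$ list the words $abu$, and $\Lambda'$ the words $buc$,
where $(a,b,c)$ is legal and $u\in\code(X_{abc})$. Since the joins are defined, both lists are
prefix-free and without repetitions. They have the same length and describe the same share. By
Lemma~\ref{lem:code}(a), $\Lambda'$ is the code of that share, and then by (b) so is $\Lambda$.
Therefore $abu\mapsto buc$ is a permutation of $\Lambda$.

Every word of $\Lambda$ ends in $0$ and so factors uniquely into blocks. The permutation deletes the
first block and appends a new one. Start from a word whose first block is $d_0$, and say it has $m$
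blocks. Iterating gives a sequence $s_0s_1\cdots$ with $s_0=d_0$ in which every
$(s_n,s_{n+1},s_{n+m})$ is legal. Then $t(i,j)=s_{i+mj}$, with $\square$ read as undefined, is a
tiling. Lemma~\ref{lem:tiles} completes the proof.
\end{proof}

\section{Constants on the Right}

Le \emph{et al.} decide the right fragment with tree automata \cite{LHL16}. For SAT we can do better
than a general emptiness test, because the state of the automaton changes only a few times along any
branch.

\begin{theorem}\label{thm:right}
SAT for the right fragment is PSPACE-complete.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Take a system with $n$ variables whose constants have height at most $h$. Let
$\mathcal C$ consist of $\circ$, $\bullet$, and all subtrees of the constants. The \emph{profile} of
an assignment records which equations of the system it satisfies, and which statements $Z=d$ with
$d\in\mathcal C$ are true. It determines whether the assignment is a solution.

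The profile of an assignment is determined by the profiles of its left and right halves. This is
clear for Boolean equations and for $Z=d$. If $X=\bullet$, the equation $Z=X\otimes c$ says $Z=c$.
Otherwise it holds exactly when it holds in both halves.

Call a node $u$ \emph{inner} if $Z/u\notin\{\circ,\bullet\}$ for some variable $Z$, and take a
solution with the fewest inner nodes. The profile at an inner node differs from the profile at each
child. Otherwise we could replace the subtrees at the node by those at the child, keeping the
profiles of all ancestors and losing an inner node.

Now follow a branch from the root. The Boolean equations hold throughout. Once a variable has a
value in $\mathcal C$, its value stays in $\mathcal C$ and shrinks to a leaf, so it accounts for at
most $h+1$ changes of profile. An equation $Z=X\otimes c$ holds up to and including the first node
where $X$ is full. From there on, $X$ and $Z$ have values in $\mathcal C$, and these determine its
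truth. So the profile changes at most $n(h+1)$ times, which bounds the height of the solution.

For $k>0$, a profile is realized within height $k$ exactly when it arises from two profiles realized
within height $k-1$. Profiles have polynomial size, so this recursion runs in polynomial space.

\emph{Lower bound.} Consider a quantified Boolean formula $Q_1p_1\cdots Q_np_n.\,\psi$. Write false
as $00$ and true as $10$, so that a valuation of $p_1,\dots,p_i$ is a word in $\{00,10\}^i$. Impose
$X_0=\bullet$ and $T_n=X_n\cap\psi(P_1,\dots,P_n)$, and for $1\le i\le n$,
\[
\begin{array}{ll}
X_i=X_{i-1}\otimes[\{00,10\}], & P_i=X_{i-1}\otimes[10],\\[2pt]
A_i\otimes[00]=T_i\setminus P_i, & B_i\otimes[10]=T_i\cap P_i .
\end{array}
\]
Let $T_{i-1}$ be $A_i\cup B_i$ if $Q_i=\exists$, and $A_i\cap B_i$ if $Q_i=\forall$.

By Lemma~\ref{lem:code}(a), every subset of $\{00,10\}^i$ is a code, and
$\code(Y\otimes[v])=\code(Y)\,v$ for $v\in\{00,10\}$ and every $Y$. So $X_i=[\{00,10\}^i]$, and by
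downward induction the equations have exactly one solution. In it, $\code(T_i)$ is the set of
valuations of $p_1,\dots,p_i$ that satisfy $Q_{i+1}p_{i+1}\cdots Q_np_n.\,\psi$. Adding
$T_0=\bullet$ completes the reduction.
\end{proof}

\section{Constants on the Left}

The left fragment compares a tree with its own subtrees, so finiteness matters in a new way. For
example, $\overline X=\pair XX$ has no solution, because the branch $000\cdots$ is its own tail. The
equation $X=\pair XX$ has no solution other than $\circ$ and $\bullet$, because $X$ must forget all
bits beyond its height. We show that these two kinds of obstruction are the only ones.

\subsection{Solutions as Labelings}

In this section we write branches from right to left. Let $\Gamma=\{0,1\}^k$ with $k\ge1$. A branch
is cut into groups of $k$ bits and written as a left-infinite word $x=\cdots x_{-2}x_{-1}x_0$ over
$\Gamma$, with $x_0$ nearest the root. For $a\in\Gamma$ we then have
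\[ [a]\otimes X=\{xa\mid x\in X\},\qquad X/a=\{x\mid xa\in X\}. \]
We put $SX=\{xa\mid x\in X,\ a\in\Gamma\}$, which is obtained by applying $X\mapsto\pair XX$ a total
of $k$ times. We write ${}^\omega w$ for $\cdots www$.

A \emph{graph} is a finite set of states with a relation $\to_a$ for each $a\in\Gamma$. A
\emph{labeling} is a map $f$ from branches to states that depends on boundedly many final letters
and satisfies $f(x)\to_a f(xa)$ for all $x$ and $a$.

Let $P$ be a nonempty set of states, and take all successors and paths inside $P$. Consider three
conditions.
\begin{description}
\item[Total.] Every state has an $a$-successor for every $a$.
\item[Merging.] Every pair of states has a \emph{rank}. Equal states have rank $0$. A pair has rank
  at most $n+1$ if, for every $a$, its members have $a$-successors that form a pair of rank at most
  $n$.
\item[Cyclic.] For every nonempty word $w$ there is a state $q$ such that $w$ labels a path from $q$
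  to $q$, and every state reaches $q$ along some power of $w$.
\end{description}
A criterion of this kind for the existence of a labeling was announced by van Gool, Marti, and
Sweering (see \S\ref{sec:related}). We give a full proof, since we also need the exact image and the
bound in part (c).

\begin{lemma}\label{lem:label}
\begin{enumerate}[(a)]
\item The image of a labeling is strongly connected, total, merging, and cyclic.
\item If $P$ is total, merging, and cyclic, then some labeling takes its values in $P$. If $P$ is
  also strongly connected, then some labeling has image $P$.
\item If $P$ is total and merging, then the cyclic condition holds for all $w$ with $|w|\ge|P|^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f$ depend on the last $n$ letters. Totality is immediate. Appending the last $n$ letters of
$x'$ to $x$ gives a path from $f(x)$ to $f(x')$. By induction on $j$, branches that agree on their
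last $n-j$ letters have labels of rank at most $j$. For the cyclic condition take
$q=f({}^\omega w)$.

\smallskip
For (b) and (c), an \emph{$a$-step} is a function on $P$ that sends each state to an $a$-successor.
We will choose a step at each position of a branch, looking back only a bounded distance, so that
every long composite of steps is a constant function.

\emph{Merging steps.} By induction on words we choose an $a$-step $g_{ua}$ for each word $ua$. Write
$G_u$ for the composite of the steps chosen for the nonempty prefixes of $u$. If $G_u(P)$ has
several elements, take a pair of distinct ones of least rank, and let $g_{ua}$ send it to a pair of
smaller rank. With each letter, either the image shrinks or this least rank drops. Ranks are less
than $|P|^2$, so $G_u$ is constant once $|u|\ge K_0=|P|^3$. Its value is then a fixed point reached
from every state, which proves (c).

If $P$ is strongly connected, fix a word $u_0$ of length $K_0$. Take a path that starts at the value
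of $G_{u_0}$ and visits all of $P$, and let $v$ be its label. The steps after $u_0$ are still
unconstrained, and we choose those along $u_0v$ to follow this path. Put $K=K_0+|v|$. If $P$ is not
strongly connected, put $K=K_0$.

\emph{Periodic steps.} Take one word $w=w_1\cdots w_\ell$ from each rotation class of primitive
words of length at most $K$. Form the graph on $P\times\mathbb Z/\ell$ with an edge
$(p,i-1)\to(p',i)$ whenever $p\to_{w_i}p'$. Since $P$ is total and cyclic, this graph has a cycle of
length $\ell$ that every vertex can reach. Choose a successor for each vertex, following the cycle
if the vertex is on it and moving closer to it otherwise. For the branch
$z={}^\omega w\,w_1\cdots w_i$, let $h_z$ be the resulting $w_i$-step from phase $i-1$ to phase $i$.
Any $K|P|$ consecutive steps of this kind have a constant composite.

\emph{Choosing between them.} The \emph{window} at position $t$ of a branch $x$ is
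$x_{t-2K+1}\cdots x_t$. Call $t$ and its window \emph{regular} if the window has a period at most
$K$. By the theorem of Fine and Wilf \cite{FW}, two sequences with periods at most $K$ that agree on
$2K-1$ consecutive letters are equal. So a regular window is a suffix of a unique branch $z_t$ of
period at most $K$, and $z_{t+1}=z_tx_{t+1}$ when $t$ and $t+1$ are both regular.

Distinct irregular positions within distance $K$ have different windows, since otherwise their
distance would be a period. Fix a linear order on the irregular windows; there is at least one,
namely $a^{2K-1}b$ with $a\neq b$. Define an $x_t$-step $s_t$ as follows.
\begin{enumerate}[(1)]
\item If $[t-K,t-1]$ contains an irregular position, let $m$ be the one with the largest window, and
  put $s_t=g_{x_{m+1}\cdots x_t}$.
\item Otherwise put $s_t=h_{z_t}$ if $t$ is regular, and $s_t=g_{x_t}$ if it is not.
\end{enumerate}
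The step $s_t$ is a function of the $3K$ letters ending at $t$.

Let $R=K|\Gamma|^{2K}$ and $B=2(R+K)+K+K|P|$. We claim that any $B$ consecutive steps have a
constant composite. Consider the middle $K+K|P|$ positions. If they are all regular, the last $K|P|$
of them carry consecutive periodic steps, and the claim follows. Otherwise start at an irregular
one, and keep moving to an irregular position with a larger window within distance $K$. We stop at
some position $m$ after traveling less than $R$. Rule (1) selects this $m$ at each of
$m+1,\dots,m+K$, so these $K$ steps have a constant composite. This proves the claim.

Let $f(x)$ be the value of the composite of the last $B$ steps of $x$. It depends on boundedly many
letters. Composing the last $B+1$ steps of $xa$ shows that $f(xa)$ is the image of $f(x)$ under an
$a$-step, so $f$ is a labeling. In the strongly connected case, take a branch that ends in the
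largest irregular window and append $u_0v$. Rule (1) applies the merging steps for $u_0v$, so the
labels visit all of $P$.
\end{proof}

\subsection{Decision Procedure for Satisfiability}

The class $\NE$ consists of the problems solved in time $2^{n^{O(1)}}$ by an alternating machine
that has one existential phase followed by one universal phase.

\begin{theorem}\label{thm:left}
SAT for the left fragment is $\NE$-complete.
\end{theorem}
\begin{proof}
\emph{Upper bound.} If $c$ is not a leaf, then $c\otimes X=\pair{(c/0)\otimes X}{(c/1)\otimes X}$.
So with linearly many new variables we can replace the product equations of a system by equations
$Z=\pair{X_0}{X_1}$. Take $\Gamma=\{0,1\}$. The states are the Boolean valuations of the variables
that satisfy the Boolean equations. Let $q\to_aq'$ when $q'(Z)=q(X_a)$ for every equation
$Z=\pair{X_0}{X_1}$. Solutions of the equations correspond exactly to labelings, by recording which
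shares contain each branch. The disequation $Z\neq\circ$ says that some state in the image makes $Z$
true.

The procedure guesses the image $P$. It checks the disequations, and checks that $P$ is strongly
connected, total, and merging. It then universally chooses a nonempty $w$ with $|w|<|P|^3$ and checks
the cyclic condition by multiplying Boolean matrices. This takes exponential time and is correct by
Lemma~\ref{lem:label}.

\emph{Lower bound.} The following succinct form of $\exists\forall$-satisfiability is complete for
$\NE$ (see \cite{GLV}). We must decide
\[ \exists y_0\cdots y_{m-1}\ \forall z_0\cdots z_{m-1}.\ \psi, \]
where $m=2^n\ge2$ and $\psi$ is a disjunction of $m$ \emph{terms}. Each term is a conjunction of
three literals of the form $y_j=v$ or $z_i=v$. The input is a circuit that computes a term from its
index.

We build a graph with letters $*_j$ and $(i,v)$, where $i,j<m$ and $v\in\{0,1\}$. Each $*_j$ gets
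two names, so that the size of the alphabet is a power of two. The states are $\mathsf{val}(j,v)$
and $\mathsf{run}(i,b,t)$, where $b\in\{0,1,2\}$ is a \emph{color}, and $t$ is a term or the symbol
$\bot$, which has no literals.
\begin{itemize}
\item The letter $*_j$ leads to $\mathsf{val}(j,v)$ from every state, except from
  $\mathsf{val}(j,1-v)$ and from states whose term contains $y_j=1-v$.
\item The letter $(i,v)$ leads to any $\mathsf{run}(i,b',t')$ such that $t'$ does not contain
  $z_i=1-v$, with two restrictions. If $i>0$ and the source is $\mathsf{run}(i-1,b,t)$, then $b'=b$
  and $t'\in\{t,\bot\}$. If $i=0$ and the source is $\mathsf{run}(m-1,b,\bot)$, then $b'\neq b$.
\end{itemize}
A circuit of polynomial size decides $q\to_aq'$, rejecting bit strings that name no state. Take a
share variable $X$ for each bit of the state. On the branch $xa$, the shares $SX$ give the state at
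$x$. The bits of $a$ are given by $[1]$ and its images under repeated use of $X\mapsto\pair XX$.
Evaluate the circuit on these shares, with one variable for each gate, and set its output to
$\bullet$. The resulting formula is satisfiable exactly when the graph has a labeling.

Suppose that $f$ is a labeling. Define $y_j$ by $f({}^\omega{*_j})=\mathsf{val}(j,y_j)$. If the term
of a state $f(x)$ contains the literal $y_j=v$, then appending $*_j$ repeatedly to $x$ leads to
$\mathsf{val}(j,v)$ and stays there, so that literal is true. Given any $\bar z$, the periodic
branch for $(0,z_0)\cdots(m-1,z_{m-1})$ yields a cycle of length $m$. Its color is constant, so its
state at index $m-1$ carries a term $t\neq\bot$. Then every state on the cycle carries $t$. Hence
the $z$-literals of $t$ are true as well, and $\psi$ holds.

Conversely, suppose that $\bar y$ is a witness. Let $P$ consist of the states $\mathsf{val}(j,y_j)$
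and those $\mathsf{run}(i,b,t)$ whose $y$-literals are all true. We check the conditions of
Lemma~\ref{lem:label}(b).

$P$ is total, since $*_j$ can always lead to $\mathsf{val}(j,y_j)$ and we can always choose
$t'=\bot$. Say that there is a \emph{cut} between consecutive letters $(i,v)$ and $(i',v')$ when
$i'\neq i+1$. At a cut we may take any color other than the current one. Two states can therefore be
merged at any $*_j$, or at any cut by taking a color that neither has. One of these occurs within
$m+1$ letters, so $P$ is merging.

If $w$ contains some $*_j$, then all states can reach one common state along $w$, which gives the
cyclic condition. Otherwise the cuts divide $w$, read cyclically, into one or more segments.
\begin{itemize}
\item If there are at least two segments, give neighboring segments different colors and use $\bot$
  throughout.
\item If there is one segment, and it does not run from index $0$ to index $m-1$, then its cut is
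  unrestricted. Use color $0$ and $\bot$.
\item Otherwise the segment spells a valuation $\bar z$. Use color $0$ and a term that is true under
  $\bar y$ and $\bar z$.
\end{itemize}
In each case we obtain a cycle labeled $w$. To reach it from any state, proceed with $\bot$ to a
cut. There take a color different from the current one and from the color that the cycle has after
the next cut. At that next cut, step onto the cycle. So $P$ is cyclic, and a labeling exists.
\end{proof}

\subsection{Implication}

The preceding procedure cannot be extended to IMPL. The reason is that one share can describe a
finite Boolean algebra of shares, and a universal quantifier can then force a grid onto its atoms.

\begin{theorem}\label{thm:impl}
IMPL for the left fragment is undecidable. So is its first-order theory.
\end{theorem}
\begin{proof}
Use the four-letter alphabet $\Gamma=\{\lA,\lB,\lC,\lE\}$. Let $\mathsf{Inv}(Y)$ be the equation
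$U\cap Y=U\cap SY$. It says that whenever $xa\in U$, we have $xa\in Y$ iff $x\in Y$. Given a tile
system, consider the $\exists\forall$ sentence asserting that there are shares $U$ and $T_d$
$(d\in D)$ such that:
\begin{enumerate}[(1)]
\item the $T_d$ are pairwise disjoint and satisfy $\mathsf{Inv}$, and $T_{d_0}\neq\circ$;
\item $[\lA]\otimes T_d\subseteq\bigcup_{e\in H(d)}T_e$ whenever $H(d)$ is defined, and
  $[\lB]\otimes T_d\subseteq\bigcup_{e\in V(d)}T_e$ whenever $V(d)$ is defined;
\item for every $Y$, if $\mathsf{Inv}(Y)$ then $\mathsf{Inv}(Y/\lA)$, $\mathsf{Inv}(Y/\lB)$, and
  $(Y/\lA)/\lB=(Y/\lB)/\lA$.
\end{enumerate}
Its negation is an IMPL query, and we apply Lemma~\ref{lem:tiles} once more.

Suppose that the sentence is true. By (1) and (3), the share $\{x\mid xv\in T_d\}$ satisfies
$\mathsf{Inv}$ for every $v\in\{\lA,\lB\}^*$. So $x\lA\lB v\in T_d$ iff $x\lB\lA v\in T_d$, for all
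$x$ and all such $v$. Fix $x\in T_{d_0}$. For $u\in\{\lA,\lB\}^*$, whether $xu\in T_d$ depends only
on how often each letter occurs in $u$. By (2), putting $t(i,j)=d$ when $x\lA^i\lB^j\in T_d$ gives a
tiling.

Conversely, let $t$ be a tiling with domain in $[0,m)^2$. List the cells of this square as
$c_0,\dots,c_{n-1}$. We give each branch a \emph{class}. Suppose that $x$ ends in
$a\,\lC^i\,\lE\,u$, where $a\neq\lC$, $i<n$, and $u\in\{\lA,\lB,\lC\}^*$ has no factor $\lC^n$. Let
$u$ contain $\alpha$ copies of $\lA$ and $\beta$ copies of $\lB$. If $c_i+(\alpha,\beta)$ lies in
the square, then that cell is the class of $x$. All other branches have class $\bot$. Only finitely
many suffixes give a class other than $\bot$, so each class is a tree share. Appending $\l A$ adds
$(1,0)$ to the class and appending $\lB$ adds $(0,1)$, where $\bot$ is absorbing and replaces any
result outside the square.

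Let $U$ be the set of branches $xa$ that have the same class as $x$. We claim that $\mathsf{Inv}(Y)$
holds exactly when $Y$ is a union of classes. Such unions clearly satisfy $\mathsf{Inv}$. Assume
$\mathsf{Inv}(Y)$, and let $x$ have class $c_i$. Delete the trailing copies of $\lC$ from $x$ one at
a time, and then append the letters of $(\lC^i\lE)^N$ one at a time. The class remains $c_i$
throughout, so membership in $Y$ does not change. Since $Y$ depends on boundedly many letters,
taking $N$ large shows that $x\in Y$ iff ${}^\omega(\lC^i\lE)\in Y$. If $x$ has class $\bot$,
appending $\lA^N$ shows in the same way that $x\in Y$ iff ${}^\omega\lA\in Y$. This proves the
claim.

Condition (3) follows, because $\lA$ and $\lB$ act on the classes by commuting functions. Let $T_d$
be the union of the classes $(i,j)$ with $t(i,j)=d$. Every class is nonempty, so (1) holds, and (2)
restates the demands met by $t$.
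\end{proof}

\section{Limitations and Future Work}

Theorem~\ref{thm:main} uses Cross-split only through Lemma~\ref{lem:basic}(c). We do not know
whether it holds for models that lack even this weaker property. Theorem~\ref{thm:both} depends on
the way tree shares are multiplied, so another disjoint model might tolerate constants on both
sides.

Our lower bounds concern worst cases. The constraints that arise from programs may lie in smaller
fragments, and it would be useful to identify one that includes some products of variables. We have
not implemented the two decision procedures or mechanized the proofs.

\section{Related Work}\label{sec:related}

Fractional permissions are due to Boyland \cite{boyland}, and Bornat \emph{et al.} brought them to
separation logic \cite{bornat}. Parkinson gave a disjoint model \cite{parkinson}, and Dockins
\emph{et al.} introduced tree shares and their product \cite{DHA}. The solver of Hobor and Gherghina
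\cite{HG} was followed by complete procedures for additive constraints \cite{LGH}. Le and Hobor
developed a logic in which whole predicates are multiplied by disjoint shares \cite{LH}.

The closest work is that of Le, Hobor, and Lin \cite{LHL16,LHL18}. They showed that the product
alone behaves like concatenation of words, so that its existential theory is decidable and its
first-order theory is not. They also showed that the first-order theory of the right fragment is
decidable but nonelementary, which left SAT for that fragment between NP and EXPTIME. Word equations
were recently shown to become undecidable when length constraints are added \cite{WEL}. We do not
use that result, and Theorem~\ref{thm:main} does not assume that shares multiply like words.

Brotherston \emph{et al.} \cite{BCHW} and Dardinier \emph{et al.} \cite{DMS} keep numerical shares
and change the assertion logic instead. Theorem~\ref{thm:main} gives a formal reason to consider
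that route when products of variables are needed. Demri \emph{et al.} \cite{DLL} and Peltier
\cite{peltier} study symbolic heaps relative to a solver for the underlying permission theory.

Encoding computations as tilings goes back to Wang and B\"uchi \cite{buchi}, and inseparability
results for tilings to Gurevich and Koryakov \cite{GK}. Commuting operators are a familiar source of
grids; for example, Narendran proved undecidability for linear equations over polynomial semirings
\cite{narendran}. Equation \eqref{eq:queue} simulates a queue in the manner of Post's normal systems
\cite{post}.

\paragraph{Connection to unification and symbolic dynamics.} A labeling is a homomorphism from some
de Bruijn graph. Van Gool and Marti related such homomorphisms to modal unification \cite{GM}. With
Sweering they announced that their existence is decidable, using a synchronization condition and a
cycle condition. We regard the existence part of Lemma~\ref{lem:label} as theirs. Salo and
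T\"orm\"a earlier solved a related problem for two-sided shifts \cite{ST}. Treating periodic and
aperiodic positions separately is the idea behind Krieger's marker lemma \cite{krieger}. To our
knowledge, the application to shares, the exact complexity in Theorem~\ref{thm:left}, and
Theorem~\ref{thm:impl} are new.

\section{Conclusion}

Under the standard laws, disjointness and multiplication together rule out a decision procedure for
shares, whatever model is chosen. For tree shares, satisfiability becomes decidable when
multiplication is limited to constants on one side, and we have determined its complexity for each
side. Of these two choices, only constants on the right also allow a verifier to decide implication.

\end{document}
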